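\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\St}{{\rm St}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bb}{{\bf b}}
\newcommand{\mat}[4]{{\setlength{\arraycolsep}{1mm}\left[
\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title{Restrictions of Eisenstein series and Hecke series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
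\tableofcontents

\section{Introduction}

\subsection{Periods of Hilbert Eisenstein series}
Many $L$-values arise by restricting an automorphic form to a subgroup and integrating it against a cusp form. Let $L$ be a real quadratic field, and let $E(g,s;f)$ be an Eisenstein series on $\GL(2,\A_L)$ induced from Hecke characters $\Omega_1,\Omega_2$. For $\varphi$ in a cuspidal representation $\pi$ of $\GL(2,\A)$, where $\A$ denotes the adeles of $\Q$, put
\begin{equation}\label{Z-defn}
Z(s,f,\bar\varphi)=\int\limits_{\A^\times\GL(2,\Q)\backslash\GL(2,\A)}E(h,s;f)\,\overline{\varphi(h)}\,dh.
\end{equation}
Motivated by conjectures of Yang \cite{Yang}, Keaton and Pitale evaluated this integral for a holomorphic newform $\varphi$ of even weight $\ell$ and square-free level, normalized by its toric period. Their main result \cite[Theorem 6.1]{KP} has the form
\begin{equation}\label{main-intro}
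Z(s,f,\bar\varphi)=\frac{L(2s+\frac12,\tilde\pi\times\Omega_1|_{\A^\times})}{L(2s+1,\Omega_1\Omega_2^{-1})}\prod_{p\le\infty}Y_p(s),
\end{equation}
with explicit factors $Y_p(s)$. We give a short proof of this formula, covering all of their cases and determining every factor. The precise statement is Theorem \ref{main-thm}. It corrects their archimedean factor, as explained in Section \ref{intro-arch}.

\subsection{From Waldspurger models to Hecke series}
The integral (\ref{Z-defn}) unfolds to a product of integrals over $T(\Q_p)\backslash\GL(2,\Q_p)$, where $T(\Q)\simeq L^\times$. Each of them pairs the section $f_p$ with the newform $B$ in a Waldspurger model. The method of \cite{KP} is to divide the domain into double cosets, find their volumes, determine $B$ on each of them, and sum. These steps depend on whether $p$ is inert, ramified or split.

We use instead that $L^2\simeq M_2(\Q)$, with scalar multiplication by $L^\times$ corresponding to left multiplication by $T(\Q)$. A Godement section is an integral over $L_p^\times$ of a function $\Phi$ on $L_p^2$. That integral and the one over $T(\Q_p)\backslash\GL(2,\Q_p)$ combine into
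$$
\int\limits_{\GL(2,\Q_p)}\Phi(h)\,B(h)\,\Omega_1(\det h)\,|\det h|^{2s+1}\,dh.
$$
For unramified data, $\Phi$ is the characteristic function of $M_2(\Z_p)$. The integral is then the generating series of the Hecke operators applied to $B$, and so gives the $L$-factor however $p$ decomposes in $L$. For a Steinberg representation, it is found by solving one linear equation. We need no double coset decomposition of the group, no volume other than that of the Iwahori subgroup, and no formula for $B$ outside $\GL(2,\Z_p)$.

\subsection{The archimedean factor}\label{intro-arch}
At the real place the lowest weight vector corresponds to a homogeneous holomorphic function on the upper half plane. Such a function is a monomial, and the local integral becomes a beta integral.

The result agrees with \cite{KP} at $\ell=2$, $s=0$, which is the value used there for Yang's conjectures. The general expression for $Y_\infty(s)$ printed in \cite{KP} is incorrect, however, and what we prove is (\ref{main-intro}) with the corrected factor. Section \ref{comparison} locates the error and gives a counterexample to the printed formula. The factors at the finite primes are unchanged. All our references to \cite{KP} are to the arXiv version of June 2017; we have not compared it with the journal version.

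\subsection{Previous work}
Kohnen and Zagier \cite{KZ} related restrictions of holomorphic Eisenstein series of level one to periods of cusp forms. Hu \cite{Hu} studied (\ref{Z-defn}) over number fields by means of Waldspurger's formula and the Shimizu lifting, with separate unramified calculations at inert and split places. Hsieh and Yamana \cite{HY} start from the unfolding in \cite{KP} and evaluate the local integrals needed for a $p$-adic $L$-function, again treating split and non-split primes separately. Both papers include local data that we do not consider.

The tools used here are known. Godement sections are standard, see \cite{J}, and also appear in \cite{HY}. Combining their defining integral with an integral involving a torus is modelled on Hecke's formula for toric periods of Eisenstein series. An identification of $L^2$ with $M_2(\Q)$ occurs in Branchereau's study \cite{Br} of diagonal restrictions as theta lifts. The integral displayed above is of Godement--Jacquet type \cite{GJ}, and the use of such a generating series in place of explicit formulas for a model goes back to Piatetski-Shapiro and Rallis \cite{PSR}. The set $\Delta$ in our Steinberg calculation is a variant of the support of Humphries' test function \cite{Hum}. The unfolding in Section \ref{basic} and the relations among the values of $B$ on $\GL(2,\Z_p)$ are those of \cite{KP} and \cite{FMP}, and we reprove them. Our contribution is the reduction of all the finite local integrals of \cite{KP} to one formula, Proposition \ref{hecke-prop}, together with its short proof.

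\subsection{Structure of the paper}
Section \ref{prelim} sets up the identification of $L^2$ with $M_2(\Q)$ and unfolds the integral. Sections \ref{nonarch} and \ref{arch} treat the finite places and the real place. Section \ref{global} contains the global theorem and the comparison with \cite{KP}.

\section{Preliminaries}\label{prelim}

\subsection{The torus and the Eisenstein series}
Let $L=\Q(\sqrt D)$ be the real quadratic field of discriminant $D$. Let $\bb\in\{0,1\}$ be the residue of $D$ modulo $4$, and put $\beta=(\bb+\sqrt D)/2$. The ring of integers of $L$ is $\Z\beta+\Z$. Write $H=\GL(2)$, let $P$ be its upper triangular subgroup, and put $\eta=\mat10\beta1$. The map
$$
\iota:M_2(\Q)\longrightarrow L^2,\qquad \iota(h)=(\beta,1)h=(a\beta+c,\ b\beta+d)\quad\text{for }h=\mat abcd,
$$
is a $\Q$-linear bijection, and $\iota(h)$ is the bottom row of $\eta h$. We denote its two coordinates by $x(h)$ and $y(h)$. A matrix $h$ is integral if and only if $x(h)$ and $y(h)$ are.

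For $z\in L^\times$ define $t_z$ by $\iota(t_z)=z(\beta,1)$. This is the matrix of multiplication by $z$ in the basis $\beta,1$, so
\begin{equation}\label{iota-equiv}
\iota(t_zh)=z\,\iota(h),\qquad \det t_z=z\bar z.
\end{equation}
The $t_z$ form the torus $T$ attached to the matrix $S(D)$ in \cite{KP}, with the same identification $T(\Q)\simeq L^\times$. All of this extends to the completions of $\Q$ and to $\A$.

Let $\Omega_1,\Omega_2$ be characters of $L^\times\backslash\A_L^\times$, not necessarily unitary, whose product is trivial on $\A^\times$. Put
$$
\Omega(z)=\Omega_1(\bar z)^{-1}\Omega_2(z)^{-1}.
$$
We also regard $\Omega$ as a character of $T$. Globally and locally, $I(\Omega_1,\Omega_2,s)$ denotes the space of smooth functions satisfying
$$
f(\mat u*0{u'}g)=\Omega_1(u)\Omega_2(u')\,|u/u'|_L^{s+1/2}f(g),\qquad\text{where }|z|_L=|z\bar z|.
$$
We suppress $s$ from the notation for sections. The Eisenstein series is the meromorphic continuation of $E(g,s;f)=\sum_{\gamma\in P(L)\backslash H(L)}f(\gamma g)$.

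An \emph{$\Omega_p$-Waldspurger model} of a representation of $H(\Q_p)$ is a realization of it by right translation on smooth functions $B$ with $B(t_zg)=\Omega_p(z)B(g)$. For a cusp form $\varphi$ on $H(\A)$ with trivial central character, set
$$
B_\varphi(g)=\int\limits_{\A^\times T(\Q)\backslash T(\A)}\varphi(tg)\,\overline{\Omega(t)}^{\,-1}\,dt.
$$
This function transforms by $\bar\Omega$. It is bounded, because $\varphi$ is bounded and the domain is compact.

\subsection{Basic identity}\label{basic}
We give $T(\A)\backslash H(\A)$ the product of the local measures fixed in Sections \ref{nonarch} and \ref{arch}, which are those of \cite{KP}. The measure in (\ref{Z-defn}) is the one whose quotient by $dt$ is this product.

\begin{proposition}\label{unfold-prop}
For ${\rm Re}(s)$ large we have, with absolute convergence,
$$
Z(s,f,\bar\varphi)=\int\limits_{T(\A)\backslash H(\A)}f(\eta h)\,\overline{B_\varphi(h)}\,dh.
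$$
\end{proposition}

\begin{proof}
Taking bottom rows and applying $\iota^{-1}$ identifies $P(L)\backslash H(L)$ with $T(\Q)\backslash(M_2(\Q)-\{0\})$, compatibly with the right action of $H(\Q)$. The matrices of rank one correspond to the multiples of rational rows. They give the orbit of the identity, with stabilizer $P(\Q)$. The invertible matrices give the orbit of $\eta$, with stabilizer $T(\Q)$.

We may unfold, since $\sum_\gamma|f(\gamma h)|$ has moderate growth and $\varphi$ decreases rapidly. The first orbit contributes zero, because $f$ is left invariant under the unipotent radical of $P$ and $\varphi$ is cuspidal. The second contributes the integral of $f(\eta h)\overline{\varphi(h)}$ over $\A^\times T(\Q)\backslash H(\A)$. By (\ref{iota-equiv}), the matrix $\eta t_z\eta^{-1}$ has bottom row $(0,z)$ and determinant $z\bar z$. Hence $f(\eta t_zh)=\Omega(z)^{-1}f(\eta h)$, and integrating over the torus first gives the result.
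\end{proof}

\section{Local non-archimedean zeta integral}\label{nonarch}

\subsection{Set-up}\label{setup}
Fix a prime $p$ and drop it from subscripts. Thus $F=\Q_p$, with valuation $v$, integers $\OF$ and maximal ideal $\p$, and $L$ is a quadratic algebra over $F$ with maximal order $\OF_L=\OF\beta+\OF$. Let $\epsilon=-1,0,1$ according as $p$ is inert, ramified or split. If $\epsilon=0$, let $\varpi_L$ be a uniformizer of $L$. If $\epsilon=1$, fix a square root $\sqrt D\in\OF^\times$ and identify $L$ with $F\oplus F$ so that $\beta=\big(\frac{\bb+\sqrt D}2,\frac{\bb-\sqrt D}2\big)$. In that case put
$$
\varpi_L=(p,1),\qquad u_1=\frac{\sqrt D-\bb}2,\qquad k_1=\mat10{u_1}1.
$$
Let $K=H(\OF)$, and let
$$
I=\mat{\OF^\times}{\OF}{\p}{\OF^\times},\qquad w=\mat01{-1}0,\qquad \Pi=\mat01p0.
$$
We give $K$ and $\OF_L^\times$ volume one. Then $T(F)\backslash T(F)K$ has volume one, and $I$ has volume $1/(p+1)$.

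Let $\sigma$ be an infinite-dimensional irreducible admissible representation of $H(F)$ with trivial central character. We assume that $\Omega_2$ is unramified and that one of the following holds.
\begin{itemize}
\item[(a)] $\sigma$ and $\Omega_1$ are unramified. We take $f=f^\circ$, the right $H(\OF_L)$-invariant section with $f^\circ(1)=1$.

\item[(b)] $\sigma=\chi\St$ with $\chi$ unramified, and $\Omega_1$ is trivial on $1+p\OF_L$ but not on $\OF_L^\times$. Let $K_1\subset H(\OF_L)$ consist of the matrices with bottom row congruent to $(0,1)$ modulo $p\OF_L$. We take the right $K_1$-invariant section $f$ supported on $P(L)\mat1011K_1$ with $f(\mat1011)=1$.

\item[(c)] $\sigma=\chi\St$ with $\chi$ unramified, $\Omega_1$ is unramified, and $\epsilon\ne-1$. We take $f(g)=f^\circ(g\mat{\varpi_L^{-1}}001)$.
\end{itemize}
Let $B$ be a newform in an $\Omega$-Waldspurger model of $\sigma$. We assume that $B$ is bounded, as it will be in the global application. In case (a) it is right $K$-invariant. In cases (b) and (c) it is right $I$-invariant, and
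\begin{equation}\label{St-rel}
\int_KB(gk)\,dk=0,\qquad B(g\Pi)=-\chi(p)B(g).
\end{equation}
These are the standard facts that $\chi\St$ has no spherical vector and has Atkin--Lehner eigenvalue $-\chi(p)$; see \cite{Sch}. We want to compute, for ${\rm Re}(s)$ large,
$$
Z(f)=\int\limits_{T(F)\backslash H(F)}f(\eta h)B(h)\,dh.
$$
Put
$$
\mu=\Omega_1|_{F^\times},\qquad\rho=\Omega_1\Omega_2^{-1},\qquad X=\mu(p)p^{-2s-1}.
$$
The character $\mu=\Omega_2^{-1}|_{F^\times}$ is unramified, and
\begin{equation}\label{char-id}
\rho(z)=\mu(z\bar z)\,\Omega(z).
\end{equation}
In particular, $\Omega=\rho=\Omega_1$ on $\OF_L^\times$.

\subsection{An integral over matrices}
For a locally constant, compactly supported function $\Phi$ on $L^2$, the Godement section is
$$
f_\Phi(g)=\Omega_1(\det g)\,|\det g|_L^{s+1/2}\int_{L^\times}\Phi((0,z)g)\,\rho(z)\,|z|_L^{2s+1}\,d^\times z.
$$
A change of variables in $z$ shows that $f_\Phi\in I(\Omega_1,\Omega_2,s)$.

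\begin{lemma}\label{matrix-lemma}
For ${\rm Re}(s)$ large,
\begin{equation}\label{matrix-int}
Z(f_\Phi)=\int_{H(F)}\Phi(\iota(h))\,B(h)\,X^{v(\det h)}\,dh.
\end{equation}
\end{lemma}

\begin{proof}
The right side converges absolutely for $|X|\le p^{-2}$, since $B$ is bounded and $|\det h|^2dh$ is an additive Haar measure on $M_2(F)$. By (\ref{iota-equiv}) and (\ref{char-id}),
$$
f_\Phi(\eta h)B(h)=\int_{L^\times}\Phi(\iota(t_zh))\,B(t_zh)\,X^{v(\det t_zh)}\,d^\times z.
$$
Now integrate over $T(F)\backslash H(F)$.
\end{proof}

Let $\psi$ be a function on $\OF_L$ that is invariant under translation by $p\OF_L$ and under multiplication by $\OF^\times$. We write $f[\psi]$ for $f_\Phi$, where $\Phi(x,y)=\psi(x)$ on $\OF_L^2$ and $\Phi=0$ elsewhere. Below, $\one_S$ is the characteristic function of a set $S$.

\begin{lemma}\label{section-lemma}
In cases {\rm(a)}, {\rm(b)} and {\rm(c)} respectively, the section $f$ equals
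$$
\frac{f[1]}{L(2s+1,\rho)},\qquad f[\Omega_1^{-1}\one_{\OF_L^\times}],\qquad\frac{\Omega_1(\varpi_L)^{-1}p^{s+1/2}}{L(2s+1,\rho)}\,f[\one_{\varpi_L\OF_L}].
$$
\end{lemma}

\begin{proof}
If $\Omega_1$ is unramified, then $f[1]$ is right $H(\OF_L)$-invariant, and its value at $1$ is Tate's integral for $L(2s+1,\rho)$. This proves (a). Right translation by $\mat{\varpi_L^{-1}}001$ gives (c), since $|\varpi_L|_L=p^{-1}$.

In (b) we have $\Phi((x,y)k)=\Omega_1(\det k)^{-1}\Phi(x,y)$ for $k\in K_1$, so $f_\Phi$ is right $K_1$-invariant. If $f_\Phi(g)\neq0$, then the bottom row of $g$ is an $L^\times$-multiple of $(1,y)=(1,1)\mat1{y-1}01$ for some $y\in\OF_L$. Hence $g\in P(L)\mat1011K_1$. Finally, $f_\Phi(\mat1011)=\int_{\OF_L^\times}\Omega_2(z)^{-1}d^\times z=1$.
\end{proof}

\subsection{The Hecke series}

\begin{proposition}\label{hecke-prop}
Let $\psi$ be as above, with $\psi=1$ in case {\rm(a)}. Then
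$$
Z(f[\psi])=L(2s+\tfrac12,\sigma\times\mu)\int_K\psi(x(k))\,B(k)\,dk.
$$
\end{proposition}

\begin{proof}
\emph{The unramified representation.} Let $\mathcal T_n$ be the Hecke operator defined by the integral matrices with $v(\det h)=n$. By (\ref{matrix-int}),
$$
Z(f[1])=\sum_{n\ge0}(\mathcal T_nB)(1)\,X^n.
$$
A sublattice of $\OF^2$ of index $p^{n+1}$ lies in all $p+1$ sublattices of index $p$ if it is contained in $p\OF^2$, and in exactly one otherwise. As the center acts trivially, this gives Hecke's relation $\mathcal T_1\mathcal T_n=\mathcal T_{n+1}+p\mathcal T_{n-1}$ for $n\geq1$. Equivalently,
$$
\sum_{n\geq0}\mathcal T_nX^n=(1-\mathcal T_1X+pX^2)^{-1}.
$$
If $\alpha^{\pm1}$ are the Satake parameters of $\sigma$, then $\mathcal T_1B=p^{1/2}(\alpha+\alpha^{-1})B$. So the series acts on $B$ by $\prod_\pm(1-\alpha^{\pm1}p^{1/2}X)^{-1}=L(2s+\frac12,\sigma\times\mu)$.

\emph{The Steinberg representation.} Here $L(2s+\frac12,\sigma\times\mu)=(1-\chi(p)X)^{-1}$. For an open set $S\subset M_2(\OF)$, put $J(S)=\int_{S\cap H(F)}B(h)X^{v(\det h)}dh$. By (\ref{St-rel}),
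\begin{equation}\label{J-rules}
J(S)=0\ \text{ if }SK=S,\qquad\text{and}\qquad J(S\Pi)=-\chi(p)X\,J(S)\ \text{ for all }S.
\end{equation}
Sort the integral matrices by their first column modulo $p$. Those for which it is zero form the set $M_2(\OF)\Pi$. On this set $\psi(x(h))$ is constant, so it contributes nothing to (\ref{matrix-int}), by (\ref{J-rules}). The remaining matrices form the disjoint union of the sets $k\Delta$ for $k\in K/I$, where
$$
\Delta=\mat{\OF^\times}{\OF}{\p}{\OF}=I\sqcup\Delta',\qquad\Delta'=\mat{\OF^\times}{\OF}{\p}{\p},\qquad\Delta\Pi=\mat{\p}{\OF^\times}{\p}{\p}.
$$
On $k\Delta$ we have $\psi(x(h))=\psi(x(k))$. The set $\Delta'\sqcup\Delta\Pi$ consists of the matrices whose reduction modulo $p$ has non-zero first row and zero second row. It is therefore right $K$-invariant, and (\ref{J-rules}) gives $J(k\Delta')=-J(k\Delta\Pi)=\chi(p)XJ(k\Delta)$. Hence
$$
J(k\Delta)=J(kI)+\chi(p)X\,J(k\Delta).
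$$
Solve for $J(k\Delta)$, multiply by $\psi(x(k))$, and sum over $K/I$.
\end{proof}

\subsection{The local formula}

\begin{theorem}\label{local-thm}
We have
$$
Z(f)=\frac{L(2s+\frac12,\sigma\times\mu)}{L(2s+1,\rho)}\,Y(s),
$$
where $Y(s)=B(1)$ in case {\rm(a)}, and $Y(s)=\frac{p-\epsilon}{p+1}L(2s+1,\rho)B(w)$ in case {\rm(b)}. In case {\rm(c)}, writing $\kappa=\chi(p)^{-1}\Omega(1,p)$ when $\epsilon=1$, we have
$$
Y(s)=-\frac{\Omega_1(\varpi_L)^{-1}p^{s+1/2}}{p+1}\times
\begin{cases}
p\,B(w)&\text{if }\epsilon=0;\\
B(k_1)&\text{if }\epsilon=1,\ \kappa=1;\\
\frac{p-1}{1-\kappa}\,B(w)&\text{if }\epsilon=1,\ \kappa\ne1.
\end{cases}
$$
\end{theorem}

\begin{proof}
By Lemma \ref{section-lemma} and Proposition \ref{hecke-prop}, only the integral over $K$ remains to be found. In case (a) it is $B(1)$.

In the other cases it is an average over $K/I$. The map $k\mapsto x(k)$ identifies $K/I$ with the $p+1$ lines in the $\mathbb F_p$-plane $\OF_L/p\OF_L$. Exactly $1+\epsilon$ of these lines consist of non-units: none if $\epsilon=-1$, the line of $\varpi_L$ if $\epsilon=0$, and the lines of $(p,1)$ and $(1,p)$ if $\epsilon=1$. The other $p-\epsilon$ lines are represented by matrices $t_zw$ with $z\in\OF_L^\times$, and
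\begin{equation}\label{unit-lines}
x(t_zw)=-z,\qquad B(t_zw)=\Omega_1(z)B(w).
\end{equation}
Since $\Omega_1(-1)=\mu(-1)=1$, the average in case (b) is $\frac{p-\epsilon}{p+1}B(w)$.

In case (c) the average is $B(k_0)/(p+1)$, where $k_0\in K$ represents the line of $\varpi_L$. By (\ref{St-rel}), the values of $B$ on $K/I$ sum to zero. If $\epsilon=0$, this says $B(k_0)=-pB(w)$.

If $\epsilon=1$, then $x(k_1)=(\sqrt D,0)$, so $k_1$ represents the line of $(1,p)$. The matrix $t_{(1,p)}^{-1}k_1\Pi$ has determinant $-1$ and coordinates $x=(p,1)$, $y=(\sqrt D,0)$. It thus lies in $K$ and can serve as $k_0$. The two relations in (\ref{St-rel}) now give
\begin{equation}\label{split-rel}
(p-1)B(w)+B(k_0)+B(k_1)=0,\qquad B(k_1)=-\kappa B(k_0).
\end{equation}
So $B(k_0)=-B(k_1)$ if $\kappa=1$, and $B(k_0)=-\frac{p-1}{1-\kappa}B(w)$ otherwise.
\end{proof}

\subsection{Normalizing the newform}
The global theorem scales $B$ so that the value occurring in Theorem \ref{local-thm} is $1$. This is known to be possible by \cite{GP}, \cite{FMP} and \cite{KP}. It also follows from Proposition \ref{hecke-prop}.

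\begin{lemma}\label{test-lemma}
In each case of Theorem \ref{local-thm}, the value $B(1)$, $B(w)$ or $B(k_1)$ that occurs in $Y(s)$ is non-zero.
\end{lemma}

\begin{proof}
Suppose it is zero. We claim that $B$ vanishes on $K$. This is clear in case (a), and in case (c) it follows from (\ref{unit-lines}) and the relations just proved. In case (b), use (\ref{unit-lines}) on the lines of units. If $k$ represents any other line, then $t_zk\in kI$ for all $z\in\OF_L^\times$, so $B(k)=0$ because $\Omega$ is ramified.

As $B\ne0$ and the center acts trivially, there are integral $h$ with $B(h)\ne0$. Take any such $h$ for which $n=v(\det h)$ is minimal; then $n\ge1$. Its coordinates $x,y$ do not both lie in a maximal ideal $z\OF_L$, since $t_z^{-1}h$ would contradict minimality. They are linearly dependent modulo $p$. Hence one of them is a unit, and the other is a unit or lies in $p\OF_L$.

In cases (b) and (c), $x\in p\OF_L$ is impossible, since $h\Pi^{-1}$ would contradict minimality. In case (a) we may interchange the columns without changing $B(h)$. So we may assume that $x$ is a unit. Then $t_x^{-1}h$ has first column ${}^t(0,1)$, and therefore lies in $h_nI$, where $h_n=\mat0{p^n}10$. Thus $B(h)=\Omega_1(x)B(h_n)$, and $B(h_n)\neq0$.

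Take $\psi=1$ in case (a), and $\psi=\Omega_1^{-1}\one_{\OF_L^\times}$ in cases (b) and (c). We have shown that, on the set $v(\det h)=n$, the locally constant function $\Phi(\iota(h))B(h)$ takes exactly one non-zero value, namely $B(h_n)$. So the coefficient of $X^n$ in (\ref{matrix-int}) is non-zero. But $Z(f[\psi])$ vanishes identically by Proposition \ref{hecke-prop}, a contradiction.
\end{proof}

\section{Local archimedean case}\label{arch}

\subsection{Set-up}\label{arch-setup}
Identify $L\otimes\R$ with $\R\oplus\R$ by $\sqrt D\mapsto(\sqrt D,-\sqrt D)$. Let $\ell=2m$ be a positive even integer, and let $\mathcal D(\ell)$ be the discrete series representation of lowest weight $\ell$ with trivial central character. Weights refer to $R(\theta)=\mat{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta}$. We assume that, for some $r\in\CC$,
\begin{equation}\label{arch-chars}
\begin{gathered}
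\Omega_1(a,b)=(ab)^r=\Omega_2(a,b)^{-1}\quad\text{for }a,b>0,\\
\Omega_1\Omega_2(-1,1)=\Omega_1\Omega_2(1,-1)=(-1)^m.
\end{gathered}
\end{equation}
The second condition says exactly that $I(\Omega_1,\Omega_2,s)$ contains a vector of weight $(m,m)$. Let $f$ be this vector, with $f(1)=1$. Put
$$
g_0=\mat{\sqrt D/2}{0}{\bb/2}{1}^{-1}\mat111{-1},\qquad n(\zeta)=\mat1\zeta01.
$$
Then $\det g_0=-4/\sqrt D$, and the two real components of the row $\iota(g_0)$ are $(2,0)$ and $(0,-2)$. Hence $t_{(a,b)}g_0=g_0\mat a00b$ by (\ref{iota-equiv}). Integration over $T(\R)\backslash H(\R)$ is given by $d\zeta\,dk$ in the coordinates $g_0n(\zeta)k$, where $k\in\SO(2)$ and $\SO(2)$ has volume one.

\subsection{The lowest weight vector and the local integral}
Let $B$ be a non-zero vector of weight $\ell$ in an $\bar\Omega$-Waldspurger model of $\mathcal D(\ell)$.

\begin{lemma}\label{arch-lemma}
We have $B(g_0n(\zeta))=\big(\frac i{\zeta+i}\big)^mB(g_0)$. In particular, $B(g_0)\ne0$.
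\end{lemma}

\begin{proof}
Define $G$ on the upper half plane by
$$
B(g_0\mat yx01R(\theta))=y^mG(x+iy)e^{i\ell\theta}.
$$
In these coordinates the lowering operator is $e^{-2i\theta}(-iy\partial_x+y\partial_y-\frac1{2i}\partial_\theta)$; see \cite[\S2.2]{Bump}. It annihilates $B$, so $G$ is holomorphic. Since $\Omega(y,1)=1$ for $y>0$, we have $y^mG(iy)=B(g_0)$. By the identity theorem, $G(\tau)=(i/\tau)^mB(g_0)$. The last assertion follows because the elements $t\,g_0n(\zeta)R(\theta)$ with $t\in T(\R)$ exhaust $H(\R)$.
\end{proof}

\begin{theorem}\label{arch-thm}
Let $B(g_0)=1$. For ${\rm Re}(s+r)>-\ell/4$, the integral of $f(\eta h)\overline{B(h)}$ over $T(\R)\backslash H(\R)$ equals
\begin{equation}\label{Y-infty}
Y_\infty(s)=\Omega_{1,\infty}(-1,-1)\;i^{\ell/2}\,D^{-s-r-\frac12}\;\frac{\Gamma(\frac12)\,\Gamma(s+r+\frac\ell4)}{\Gamma(s+r+\frac\ell4+\frac12)}.
\end{equation}
\end{theorem}

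\begin{proof}
If $g\in H(\R)$ has bottom row $(c,d)$ and $j=ci+d$, then
$$
g=\mat{\det g/|j|}{*}{0}{|j|}R(\theta),\qquad e^{i\theta}=|j|/j.
$$
Put $\tau=\zeta+i$. Both components of $\eta g_0n(\zeta)$ have determinant $-4/\sqrt D$, and their values of $j$ are $2\tau$ and $-2$. Therefore
$$
f(\eta g_0n(\zeta))=\Omega_1(-1,-1)\,(D|\tau|^2)^{-s-r-\frac12}\,(-|\tau|/\tau)^m.
$$
By Lemma \ref{arch-lemma}, $\overline{B(g_0n(\zeta))}=(-i/\bar\tau)^m$. The integrand is right $\SO(2)$-invariant, so the integral is
$$
\Omega_1(-1,-1)\,i^mD^{-s-r-\frac12}\int_\R(1+\zeta^2)^{-s-r-\frac{m+1}2}\,d\zeta.
$$
Finally, $\int_\R(1+\zeta^2)^{-a}d\zeta=\Gamma(\frac12)\Gamma(a-\frac12)/\Gamma(a)$ for ${\rm Re}(a)>\frac12$.
\end{proof}

\section{The global integral}\label{global}

\subsection{The main global theorem}
Let $N$ be a square-free positive integer, $N'$ a positive divisor of $N$, and $\ell$ a positive even integer. Write $\epsilon_p=\big(\frac Dp\big)$. The hypotheses are as follows.
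\begin{itemize}
\item $\pi=\otimes\pi_p$ is an irreducible cuspidal representation of $H(\A)$ with $\pi_\infty=\mathcal D(\ell)$. It is unramified at $p\nmid N$, and $\pi_p=\chi_p\St$ with $\chi_p$ unramified at $p\mid N$. Its central character $\omega_\pi$ is then trivial, because $\A^\times=\Q^\times\R^\times\widehat\Z^\times$.

\item $\Omega_1\Omega_2|_{\A^\times}=\omega_\pi$. The character $\Omega_2$ is unramified at all finite places. The character $\Omega_{1,p}$ is unramified for $p\nmid N'$, and is as in case (b) of Section \ref{setup} for $p\mid N'$. At infinity, (\ref{arch-chars}) holds.

\item Every $\pi_p$, $p\le\infty$, has an $\bar\Omega_p$-Waldspurger model. As in \cite{KP}, this includes the condition that no prime dividing $N/N'$ is inert in $L$.

\item $L(\frac12,{\rm BC}(\pi)\times\bar\Omega)\ne0$, where ${\rm BC}$ denotes base change to $L$.
\end{itemize}
Let $f=\otimes f_p$, where $f_p$ is the section of case (a), (b) or (c) according as $p\nmid N$, $p\mid N'$ or $p\mid N/N'$, and $f_\infty$ is as in Section \ref{arch-setup}. Let $\varphi\in\pi$ be a non-zero vector that is new at every finite prime and has weight $\ell$.

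To normalize $\varphi$ we use, as \cite{KP} does, two results of Waldspurger \cite{Wald}. Local Waldspurger models are unique, and under the last two hypotheses the map $\varphi\mapsto B_\varphi$ is non-zero on $\pi$, hence injective. They are needed only to write $B_\varphi=\prod_pB_p$ with non-zero local vectors $B_p$. Each $B_p$ is bounded because $B_\varphi$ is. For finite $p$, the function $\overline{B_p}$ is a newform in the $\Omega_p$-Waldspurger model of $\bar\pi_p\simeq\tilde\pi_p$. By Lemmas \ref{test-lemma} and \ref{arch-lemma}, we can scale $\varphi$ and the $B_p$ so that
\begin{itemize}
\item $B_p(1)=1$ for $p\nmid N$;
\item $B_p(k_1)=1$ if $p\mid N/N'$ is split and $\Omega_p(1,p)=\bar\chi_p(p)$;
\item $B_p(w)=1$ for all other $p\mid N$;
\item $B_\infty(g_0)=1$.
\end{itemize}

\begin{theorem}\label{main-thm}
With these choices we have the identity of meromorphic functions
$$
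Z(s,f,\bar\varphi)=\frac{L(2s+\frac12,\tilde\pi\times\Omega_1|_{\A^\times})}{L(2s+1,\Omega_1\Omega_2^{-1})}\prod_{p\le\infty}Y_p(s).
$$
Here the $L$-functions are Euler products over the finite places, $Y_\infty(s)$ is given by (\ref{Y-infty}), and for finite $p$,
$$
Y_p(s)=\begin{cases}
1&\text{if }p\nmid N;\\[1ex]
\dfrac{p-\epsilon_p}{p+1}\,L_p(2s+1,\Omega_1\Omega_2^{-1})&\text{if }p\mid N';\\[2ex]
-\dfrac{\Omega_{1,p}(\varpi_{L_p})^{-1}p^{s+\frac32}}{p+1}&\text{if }p\mid\frac N{N'},\ \epsilon_p=0;\\[2ex]
-\dfrac{\Omega_{1,p}(p,1)^{-1}p^{s+\frac12}}{p+1}&\text{if }p\mid\frac N{N'},\ \epsilon_p=1,\ \Omega_p(1,p)=\bar\chi_p(p);\\[2ex]
-\dfrac{(p-1)\,\Omega_{1,p}(p,1)^{-1}p^{s+\frac12}}{(p+1)(1-\bar\chi_p(p)^{-1}\Omega_p(1,p))}&\text{if }p\mid\frac N{N'},\ \epsilon_p=1,\ \Omega_p(1,p)\ne\bar\chi_p(p).
\end{cases}
$$
\end{theorem}

\begin{proof}
For ${\rm Re}(s)$ large, the integral in Proposition \ref{unfold-prop} converges absolutely and its integrand factors over the places. It is therefore the product of the local integrals. These are given by Theorem \ref{local-thm}, with $\sigma=\tilde\pi_p$, $\chi=\bar\chi_p$ and $B=\overline{B_p}$, and by Theorem \ref{arch-thm}. The identity extends to all $s$ by meromorphic continuation.
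\end{proof}

\subsection{Comparison with the statement of Keaton and Pitale}\label{comparison}
The finite factors in Theorem \ref{main-thm} are exactly those of \cite[Theorem 6.1]{KP}. The two statements differ in three respects.

\medskip\noindent\emph{The element $u_1$.} For odd $D$, \cite[\S6.1]{KP} has $u_1=(1+\sqrt D)/2$. The local calculation in \cite[\S3.3]{KP} requires a root of $u^2+u+(1-D)/4$ modulo $p$, so we have read this as $(-1+\sqrt D)/2$.

\medskip\noindent\emph{The characters at infinity.} The exponent $r$ is $\ell/2-1$ in \cite[\S6.1]{KP}, and $(\ell/2-1)/2$ in the local calculation of \cite[\S5.3]{KP}. Our theorem allows every $r$, and so covers both. No sign characters are written in those sections, but for odd $\ell/2$ they are needed for $f_\infty$ to exist, and we allow every admissible choice. In the application to Yang's series one has $\ell=2$, $r=0$, $\Omega_{1,\infty}(a,b)=\sgn(ab)$ and $\Omega_2=1$. Then (\ref{Y-infty}) gives $Y_\infty(0)=i\pi D^{-1/2}$, as stated in \cite{KP}.

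\medskip\noindent\emph{The factor $Y_\infty(s)$.} For ${\rm Re}(2s+\ell/2)>1$, the factor printed in \cite{KP} is
\begin{equation}\label{printed}
2^{2-2s-\frac\ell2}D^{-\frac\ell4-s}\,i^{\ell/2}\,\pi\,\frac{\Gamma(2s+\frac\ell2-1)}{\Gamma(s)\Gamma(s+\frac\ell2)}.
\end{equation}
For $\ell>2$ this vanishes at $s=0$, whereas (\ref{Y-infty}) does not, for either of the two values of $r$. The discrepancy begins in \cite[\S5.2]{KP}, where the rotation angle $\theta(t)$ in the Iwasawa decomposition of $n(\zeta)\mat10t1$ is taken to satisfy $\theta'(0)=0$. The bottom row is $(t,1)$, so $\tan\theta(t)=-t$ and $\theta'(0)=-1$. The omitted term accounts for the factor $(\zeta+i)^{-\ell/2}$ in Lemma \ref{arch-lemma}. In addition, the phase $e^{i\theta}$ of the section is replaced by its conjugate in \cite[\S5.3]{KP}.

A classical example rules out (\ref{printed}) independently of our local calculations. Take $D=5$, $N=1$, $\ell=12$ and $\Omega_1=\Omega_2^{-1}=|\cdot|_L^{5/2}$, so that $r=(\ell/2-1)/2$. Then $E(g,0;f)$ corresponds to the holomorphic Hilbert Eisenstein series of weight $(6,6)$. By its Fourier expansion \cite[Chapter I]{vdG} and the value $\zeta_L(-5)=67/630$, its restriction to the diagonal is
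$$
1+\frac{8}{\zeta_L(-5)}\,q+\cdots=1+\frac{5040}{67}\,q+\cdots.
$$
This differs from $E_{12}=1+\frac{65520}{691}q+\cdots$ by a non-zero multiple of the cusp form of weight $12$. For the corresponding $\varphi$ we thus have $Z(0,f,\bar\varphi)\ne0$. In particular $B_\varphi\ne0$, which by \cite{Wald} forces the hypotheses on the local models and the central value. The factor (\ref{printed}) would nevertheless give $Z(0,f,\bar\varphi)=0$.

\end{document}
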